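# Short proofs of the Coulomb theorems of Fournais, Lampart, Lewin and Sørensen, and the Runge–Gross theorem to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournais, Lampart, Lewin and Sørensen showed that the Coulomb repulsion obstructs high-order Taylor expansions in time, and proved a Runge–Gross theorem of finite order. We give short, self-contained proofs of both results. The obstruction becomes a local computation. Uniqueness follows from a gauge transformation and the continuity equation, using one time derivative of the density instead of six. If the initial density has full support, the same argument works to all orders, even with point nuclei.

## 1. Results

Consider $N$ particles in $\mathbb R^3$. Put $\sigma=0$ for symmetric and $\sigma=1$ for antisymmetric wave functions. Let $\mathcal H^s$ be the corresponding subspace of $H^s(\mathbb R^{3N})$, and let $\|\cdot\|$ be the $L^2$ norm. For a real function $\phi$ on $\mathbb R^3$, write $\tilde\phi=\sum_j\phi(x_j)$. Set
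$$H_0=-\Delta+P,\qquad H_V=H_0+\tilde V,\qquad U=\sum_{j<k}\frac1{|x_j-x_k|}.$$
Here $P$ is a real, permutation-invariant potential that is $\Delta$-bounded with relative bound less than one, and $V$ is real and bounded. Both operators are then self-adjoint with domain $\mathcal H^2$.

Let $I=[0,T]$. (For an interval $[0,t_{\max})$, apply the results to each $T<t_{\max}$.) A *solution* is a function $\Psi\in C(I;\mathcal H^2)\cap C^1(I;\mathcal H^0)$ with
$$i\partial_t\Psi=H_{V(t)}\Psi,\qquad \Psi(0)=\Psi_0 .$$
Its density is defined by $\int\rho(t)\phi=\langle\Psi(t),\tilde\phi\,\Psi(t)\rangle$, and $\rho_0=\rho(0)$.

The main result of [1] has a negative half and a positive half.

**Theorem A** ([1, Theorem 6]). *Let $N=2$, $\sigma=0$ and $P=U$. Let $V\in C^4(\mathbb R^3)$ be bounded. If $D(H_0^4)\subset D(H_V^4)$, then $V$ is constant.*

**Theorem B** ([1, Theorem 7]). *Let $P=\tilde V_0+U$ with $V_0\in W^{2,\infty}(\mathbb R^3)$, and let $\Psi_0\in D(H_0^4)$. Let $V_1,V_2\in W^{6,\infty}((0,T)\times\mathbb R^3)$, with corresponding densities $\rho_1,\rho_2$.*

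1. *For every $\phi\in W^{5,\infty}(\mathbb R^3)$, the functions $t\mapsto\int\rho_m(t)\phi$ are of class $C^{5+\sigma}$.*
2. *If $\rho_1=\rho_2$ on $I$, then $\rho_0\,\nabla\partial_t^\ell(V_2-V_1)(0,\cdot)=0$ for all $\ell\le3+\sigma$.*

These hypotheses are slightly weaker than those of [1], which assumes equality of the domains in Theorem A and six bounded derivatives of $V$ and $V_0$.

We deduce Theorem B(2) from the following new criterion, which uses nothing about the form of $P$.

**Theorem C.** *Let $\Psi_1,\Psi_2$ be solutions for $V_1,V_2$ with the same initial state and the same density on $I$. Put $v=V_2-V_1$ and let $L\ge1$. Assume that, for $k\le L$, the functions $\partial_t^kv$ and $\partial_t^k\nabla v$ are bounded, continuous, and Lipschitz in $x$ uniformly in $t$. Assume also that*

*(a) $\operatorname{supp}\rho_0=\mathbb R^3$, or*

*(b) $\Psi_1\in C^{L-1}(I;\mathcal H^1)$.*

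*Then $\nabla\partial_t^\ell v(0,\cdot)=0$ on $\operatorname{supp}\rho_0$ for all $\ell\le L$.*

**Corollary D** (Runge–Gross with Coulomb singularities). *Suppose that the hypotheses of Theorem C hold for every $L$, with alternative (a). If $v(\cdot,x)$ is real-analytic on $I$ for every $x$, then $V_2-V_1$ depends only on $t$.*

Corollary D covers molecules with fixed point nuclei and Coulomb repulsion, and needs no regularity of $\Psi_0$ beyond $\mathcal H^2$. Every eigenfunction of such a molecular Hamiltonian satisfies (a), because it is real-analytic on the connected complement of the Coulomb singularities. The difference $v$ must be regular, so the two systems have the same nuclei.

### Previous work

Runge and Gross [2] compared successive time derivatives of the two evolutions at $t=0$. The paper [1] made this rigorous to all orders for smooth data, and to finite order for the Coulomb repulsion. It left open whether the density determines the potential when the wave function is not smooth in time. Yang, Maitra and Burke [3] had argued, at a physical level of rigor, that time-analyticity of the potential should suffice. Theorem C confirms their view under the hypotheses above.

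To our knowledge, the proofs in [1] are the only ones of Theorems A and B. The recent paper [4, Appendix A] still follows the method of [1] and assumes smooth data. Lauritsen, Lewin and Oldenburg [5, 6] prove both existence and uniqueness of the potential, with Coulomb repulsion and without analyticity in time. They work on the torus with strictly positive densities and exclude point nuclei. Their results and those above do not contain one another.

### What is new

* **Theorem A.** The proof in [1, Appendix B] identifies the domains of the second and third powers. It then uses a double commutator, a trace theorem, spherical averaging and Liouville's theorem. We keep its test state and need none of these steps. Dividing out the cusp, a standard device from the regularity theory of eigenfunctions [7], shows directly that the whole Hessian of $V$ vanishes.
* **Theorem B(2).** The proof in [1, Appendix C] computes up to six derivatives of both densities and cancels terms in a long calculation, only part of which is displayed. We replace this by one inequality, (4) below, which serves for every order. Gauging away a scalar potential is familiar from current-density functional theory; see, for example, [8].
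* **Theorem B(1).** Here we keep two ideas of [1]: a cancellation in the double commutator, and a gain of one derivative for fermions. We prove both afresh and treat the two symmetry types together. The domains of powers of $H_V$ are not needed.

### Standard tools

We use no lemma of [1]. We use Hardy's inequality $\||y|^{-1}u\|\le2\|\nabla u\|$ on $\mathbb R^3$, the Poincaré inequality on the sphere, and the fact that the gradient of a Lipschitz function vanishes almost everywhere on its zero set. Section 4 also uses the following textbook fact [9, Chapter 6, Theorem 1.5].

**(E)** Let $-iH_0$ generate a strongly continuous group on a Banach space $Y$, with domain $D$. Let $B\in C^1(I;\mathcal L(Y))$, $g\in C^1(I;Y)$ and $u_0\in D$. Then the mild solution of $iu'=(H_0+B)u+g$, $u(0)=u_0$, lies in $C^1(I;Y)\cap C(I;D)$.

Differentiating Duhamel's formula
$$u(t)=e^{-itH_0}u_0-i\int_0^te^{-isH_0}(Bu+g)(t-s)\,ds$$
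shows that $u'$ is the mild solution of the differentiated equation. Hence (E) can be iterated.

## 2. Proof of Theorem A

Write $x_1=z+y$, $x_2=z-y$, $r=|y|$ and $\omega=y/r$. On functions of $(z,y)$, let $\Delta=\Delta_z+\Delta_y$. Then
$$A_V:=2H_V+\tfrac14=-\Delta+\frac1r+\frac14+W,\qquad W=2V(z+y)+2V(z-y).$$
Since $\Delta e^{r/2}=(\frac14+\frac1r)e^{r/2}$, on $\{y\ne0\}$ we have
$$A_V(e^{r/2}h)=e^{r/2}\,Gh,\qquad G=-\Delta-\partial_r+W. \tag{1}$$

Fix $z_0\in\mathbb R^3$ and let $\psi=\chi(z)\eta(y)e^{r/2}$. Here $\chi,\eta\in C_c^\infty(\mathbb R^3)$, $\chi=1$ near $z_0$, and $\eta$ is radial and equal to $1$ near $0$. Then $\psi\in\mathcal H^2$, because its second derivatives are $O(1/r)$. By (1) and induction, $A_0^k\psi$ equals $((-\Delta_z)^k\chi)\,\eta\,e^{r/2}$ plus a function in $C_c^\infty(\{y\neq0\})$, so it also lies in $\mathcal H^2$. Thus $\psi\in D(H_0^4)\subset D(H_V^4)$. In particular $A_V^3\psi\in\mathcal H^2$, and Hardy's inequality gives
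$$r^{-1}A_V^3\psi\in L^2. \tag{2}$$

Near $(z_0,0)$, formula (1) gives $A_V^3\psi=e^{r/2}G^31$. With $E=W^2-\Delta W\in C^2$,
$$G1=W,\qquad G^21=E-\partial_rW,\qquad G^31=\Delta\partial_rW+\big(GE+\partial_r^2W-W\partial_rW\big).$$
The bracket is locally bounded. The product rule applied to $\partial_rW=\omega\cdot\nabla_yW$ gives
$$\Delta\partial_rW=\partial_r\Delta W+\frac2r\Big(\Delta_yW-\partial_r^2W-\frac{\partial_rW}r\Big).$$
Let $Q(z)$ be the Hessian of $V$. At $y=0$ we have $\nabla_yW=0$ and $\nabla_y^2W=4Q$. Hence $\Delta_yW=4\operatorname{tr}Q+O(r)$, while $\partial_r^2W$ and $r^{-1}\partial_rW$ both equal $4\,\omega\cdot Q\omega+O(r)$. Therefore
$$A_V^3\psi=\frac8r\big(\operatorname{tr}Q(z)-2\,\omega\cdot Q(z)\omega\big)+O(1).$$

In $\mathbb R^3$, the function $r^{-1}$ is locally square-integrable and $r^{-2}$ is not. So (2) forces the continuous coefficient of $1/r$ to vanish, that is, $2Q(z_0)=(\operatorname{tr}Q(z_0))\,\mathrm{Id}$. Taking the trace gives $\operatorname{tr}Q(z_0)=0$, and then $Q(z_0)=0$. Since $z_0$ was arbitrary, $V$ is affine. Being bounded, it is constant. ∎

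## 3. Proofs of Theorem C and Corollary D

For real $\phi\in W^{2,\infty}(\mathbb R^3)$, define the symmetric first-order operator
$$J_\phi=i[H_0,\tilde\phi]=-i\big(2\nabla\tilde\phi\cdot\nabla+\Delta\tilde\phi\big).$$
Every solution satisfies the continuity equation
$$\frac d{dt}\int\rho(t)\phi=\langle\Psi,J_\phi\Psi\rangle. \tag{3}$$

The idea is that, for small $t$, the extra potential $v$ mainly multiplies the wave function by a phase. A nonconstant phase changes the current, and (3) detects the change.

**Step 1: the key inequality.** Put
$$\Theta(t)=\int_0^t\tilde v(s)\,ds,\qquad\Phi=e^{-i\Theta}\Psi_1 .$$
Then $\Phi(0)=\Psi_0$ and $i\partial_t\Phi=H_{V_2}\Phi+R$, where
$$R=-e^{-i\Theta}\big(2i\nabla\Theta\cdot\nabla+i\Delta\Theta+|\nabla\Theta|^2\big)\Psi_1 .$$
Since $H_{V_2}$ is symmetric, $\frac d{dt}\|\Psi_2-\Phi\|^2\le2\|\Psi_2-\Phi\|\,\|R\|$. Hence
$$\|\Psi_2(t)-\Phi(t)\|\le\int_0^t\|R(s)\|\,ds .$$
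The densities agree, so (3) gives $\langle\Psi_1,J_\phi\Psi_1\rangle=\langle\Psi_2,J_\phi\Psi_2\rangle$. Also $e^{i\Theta}J_\phi e^{-i\Theta}=J_\phi-2\nabla\tilde\phi\cdot\nabla\Theta$. Therefore
$$2\int\nabla\tilde\phi\cdot\nabla\Theta\,|\Psi_1|^2=\langle\Psi_2,J_\phi\Psi_2\rangle-\langle\Phi,J_\phi\Phi\rangle=\operatorname{Re}\langle\Psi_2-\Phi,J_\phi(\Psi_2+\Phi)\rangle .$$
As $\Psi_2+\Phi$ is bounded in $\mathcal H^1$, we obtain
$$\boxed{\ \Big|\int\nabla\tilde\phi\cdot\nabla\Theta(t)\,|\Psi_1(t)|^2\Big|\le C_\phi\int_0^t\|R(s)\|\,ds\ } \tag{4}$$

**Step 2: outside the initial support.** Let $S=\operatorname{supp}\rho_0$ and $\Omega=\mathbb R^{3N}\setminus S^N$. The set $\Omega$ is open, and $\Psi_0=0$ on it. We claim that, as $t\downarrow0$,
$$\|\Psi_1(t)\|_{L^2(\Omega)}=O(t),\qquad\|\Psi_1(t)\|_{H^1(\Omega)}=o(t^{L-1}). \tag{5}$$
In case (a), $\Omega$ is empty and there is nothing to prove.

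In case (b), the first bound holds because $\Psi_1\in C^1(I;\mathcal H^0)$. For the second, we show by induction that $\|\Psi_1(t)\|_{H^1(\Omega)}=o(t^k)$ for $k\le L-1$. The case $k=0$ is continuity. If the bound holds for some $k<L-1$, Taylor's formula gives $\Psi_1(t)=t^{k+1}c+o(t^{k+1})$ in $H^1(\Omega)$, for some $c\in H^1(\Omega)$. For $\zeta\in C_c^\infty(\Omega)$,
$$\langle\zeta,\Psi_1(t)\rangle=-i\int_0^t\big\langle(-\Delta+P+\tilde V_1(s))\zeta,\Psi_1(s)\big\rangle\,ds=o(t^{k+1}).$$
So $c=0$, which proves (5).

**Step 3: comparing powers of $t$.** Write $v_k=\partial_t^kv(0,\cdot)$. Let $\ell\le L$, and assume inductively that $\nabla v_k=0$ on $S$ for all $k<\ell$. For these $k$ we also have $\Delta v_k=0$ almost everywhere on $S$, since $\nabla v_k$ is Lipschitz. Taylor's formula gives
$$\Theta(t)=\sum_{k<\ell}\frac{t^{k+1}}{(k+1)!}\,\tilde v_k+t^{\ell+1}\,\tilde b_t,\qquad b_t=\int_0^1\frac{(1-s)^\ell}{\ell!}\,(\partial_t^\ell v)(st,\cdot)\,ds .$$
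Here $b_t$ is bounded in $W^{2,\infty}$, and $\nabla b_t\to\nabla v_\ell/(\ell+1)!$ pointwise as $t\downarrow0$.

Thus $\nabla\Theta$ and $\Delta\Theta$ are $O(t^{\ell+1})$ in $L^\infty(S^N)$ and $O(t)$ in $L^\infty(\Omega)$. By (5),
$$\|R(t)\|=O(t^{\ell+1})+o(t^L)=o(t^\ell).$$
So the right side of (4) is $o(t^{\ell+1})$. The contribution of $\Omega$ to the left side is $O(t)\cdot O(t)\cdot o(t^{L-1})$, which is also $o(t^{\ell+1})$. On $S^N$ we have $\nabla\Theta=t^{\ell+1}\nabla\tilde b_t$.

Now take $\phi=v_\ell$ in (4), divide by $t^{\ell+1}$, and let $t\downarrow0$. Since $|\Psi_1(t)|^2\to|\Psi_0|^2$ in $L^1$, dominated convergence gives
$$0=\int|\nabla\tilde v_\ell|^2\,|\Psi_0|^2=\int\rho_0\,|\nabla v_\ell|^2 .$$
By continuity, $\nabla v_\ell=0$ on $S$. This completes the induction. ∎

**Proof of Corollary D.** By Theorem C, every $v_\ell$ is constant. For each $x$, all derivatives of the analytic function $t\mapsto v(t,x)-v(t,0)$ therefore vanish at $t=0$, so the function is zero. ∎

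## 4. Proof of Theorem B

Let $V$ be either $V_1$ or $V_2$, and put $D=\mathcal H^{\sigma+2}$. Both parts will follow from the time regularity (10) of the wave function.

**Step 1: Coulomb-type multipliers.** Hardy's inequality gives $\|Uu\|\le C\|u\|_{H^1}$. An odd function $u\in C_c^\infty(\mathbb R^3)$ has mean zero on every sphere centered at the origin. The Poincaré inequality on these spheres, followed by Hardy's inequality, gives
$$\int\frac{|u|^2}{|y|^4}\le\frac12\int\frac{|\nabla u|^2}{|y|^2}\le2\int|\nabla^2u|^2 .$$
Applying this in the variables $y=x_j-x_k$ yields $\|U^2u\|\le C\|u\|_{H^2}$ for antisymmetric $u$.

Let $M$ be permutation-invariant and $C^1$ away from the collisions $x_j=x_k$, with $|M|\le CU$ and $|\nabla M|\le CU^2$. Then $M\in W^{1,1}_{\rm loc}$. The two bounds, the product rule and density show that
$$M:\mathcal H^1\to\mathcal H^0\quad\text{and}\quad M:\mathcal H^{\sigma+1}\to\mathcal H^\sigma\quad\text{are bounded.} \tag{6}$$
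Taking $M=U$, and letting $H_0$ act in the sense of distributions, we get
$$D=\{u\in\mathcal H^1:\ H_0u\in\mathcal H^\sigma\}. \tag{7}$$
Indeed, the inclusion "$\subset$" is immediate from (6). Conversely, if $u$ belongs to the right side, then $\Delta u=Pu-H_0u\in\mathcal H^0$, so $u\in\mathcal H^2$. A second use of (6) gives $\Delta u\in\mathcal H^\sigma$, so $u\in D$.

The group $e^{-itH_0}$ is strongly continuous on $\mathcal H^0$ and on the form domain $\mathcal H^1$. By (7), its generator on $\mathcal H^\sigma$ has domain $D$.

**Step 2: one commutator.** For real $\phi\in W^{5,\infty}$, direct computation gives
$$K_\phi:=i[H_0,J_\phi]=-4\operatorname{div}\big(\nabla^2\tilde\phi\,\nabla\,\cdot\,\big)-\Delta^2\tilde\phi-2\nabla\tilde\phi\cdot\nabla(\tilde V_0+U). \tag{8}$$
This holds on test functions. The only unbounded coefficient is
$$\nabla\tilde\phi\cdot\nabla U=-\sum_{j<k}\frac{(\nabla\phi(x_j)-\nabla\phi(x_k))\cdot(x_j-x_k)}{|x_j-x_k|^3}.$$
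Because $\nabla^2\phi$ is bounded, this is a multiplier of the type in (6). Hence $K_\phi$ is symmetric, and
$$K_\phi:\mathcal H^1\to\mathcal H^{-1}\quad\text{and}\quad K_\phi:D\to\mathcal H^\sigma\quad\text{are bounded.} \tag{9}$$
Both sides of (8) are continuous from $\mathcal H^2$ to $\mathcal H^{-1}$, so (8) holds on $\mathcal H^2$.

**Step 3: regularity of the wave function.** Since $\Psi_0\in D(H_0^4)$, (7) shows that $\Psi_0$, $H_0\Psi_0$ and $H_0^2\Psi_0$ lie in $D$. Put $B_0=\tilde V(0)$ and $B_1=\partial_t\tilde V(0)$. Multiplication by either function preserves $D$. The initial values for the once and twice differentiated Schrödinger equations are
$$\Psi'(0)=-i(H_0+B_0)\Psi_0,$$
$$\Psi''(0)=-(H_0^2+2B_0H_0+B_0^2+iB_1)\Psi_0+iJ_{V(0)}\Psi_0 .$$
Every term except the last plainly lies in $D$. The last does too, by (7): it lies in $\mathcal H^1$, and by (8) and (9),
$$H_0J_{V(0)}\Psi_0=J_{V(0)}H_0\Psi_0-iK_{V(0)}\Psi_0\in\mathcal H^\sigma .$$

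We have $\tilde V\in C^3(I;\mathcal L(\mathcal H^\sigma))$. Apply (E) with $Y=\mathcal H^\sigma$ and $B=\tilde V$ successively to $\Psi$, $\Psi'$ and $\Psi''$. The sources are $0$, $B'\Psi$ and $2B'\Psi'+B''\Psi$. This gives $\Psi\in C^2(I;D)\cap C^3(I;\mathcal H^\sigma)$. When $\sigma=1$, the equation then gives $\Psi\in C^4(I;\mathcal H^{-1})$. In both cases, with $n=2+\sigma$,
$$\Psi\in C^2(I;D)\cap C^n(I;\mathcal H^1)\cap C^{n+1}(I;\mathcal H^{-\sigma}). \tag{10}$$

**Proof of part (2).** Apply Theorem C with $L=n+1=3+\sigma$. Condition (b) is contained in (10). The hypothesis on $v$ holds because $L+2\le6$.

**Proof of part (1).** Let $f(t)=\int\rho(t)\phi$. By (10) we may differentiate (3), which gives
$$f''=\langle\Psi,K(t)\Psi\rangle,\qquad K(t)=K_\phi-2\nabla\tilde\phi\cdot\nabla\tilde V(t).$$
By (9) and the hypothesis on $V$, the symmetric family $K(t)$ is $C^4$ in $\mathcal L(\mathcal H^1,\mathcal H^{-1})$ and $C^1$ in $\mathcal L(D,\mathcal H^\sigma)$. Leibniz's rule and (10) give
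$$f^{(n+2)}=\sum_{a+b+c=n}\frac{n!}{a!\,b!\,c!}\,\big\langle\Psi^{(a)},K^{(b)}\Psi^{(c)}\big\rangle .$$
The terms with $a,c<n$ are $C^1$. The other two add up to $2\operatorname{Re}\langle\Psi^{(n)},K\Psi\rangle$. This is also $C^1$, because $\Psi^{(n)}\in C^1(I;\mathcal H^{-\sigma})$ and $K\Psi\in C^1(I;\mathcal H^\sigma)$. Hence $f\in C^{n+3}=C^{5+\sigma}$. ∎

**Remark.** Suppose that $P,V_1,V_2$ are smooth with bounded derivatives and that $\Psi_0\in\bigcap_s\mathcal H^s$. Then (E) can be iterated indefinitely on $Y=\mathcal H^1$, so (b) holds for every $L$. Theorem C and Corollary D therefore also give the Runge–Gross theorem for smooth data [1, Theorem 3].
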